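\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{maincorollary}{Corollary}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dZ}[1]{\langle #1\rangle}
\newcommand{\ub}{\mathbf{b}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}

\begin{document}

\baselineskip=17pt

\title[Sign constraints: a short proof of Roy's theorem]
{A short proof of Roy's theorem on Diophantine approximation
with sign constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
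Suppose that $1$, $\alpha$, $\beta$ are real numbers, linearly
independent over $\bQ$, and write $\gamma$ for the golden ratio.
W.~M.~Schmidt showed in 1976 that the quantity
$|x_0+x_1\alpha+x_2\beta|\max\{x_1,x_2\}^\gamma$ has infimum zero
over the integer triples with $x_1,x_2>0$. Through a geometric
construction in $\bZ^3$, D.~Roy later proved a precise theorem which
implies that this exponent cannot be improved. We give a short
elementary proof of Roy's theorem in its full form. The numbers
$\alpha$ and $\beta$ that we use are the sums of the terms of odd and
of even index in a single series of rational numbers, and the
estimates reduce to the approximation of one number at a time.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For any real numbers $\alpha$, $\beta$ and any $X\ge 1$, Dirichlet's
box principle yields integers $x_0,x_1,x_2$, not all zero, with
$|x_1|,|x_2|\le X$ and $|x_0+x_1\alpha+x_2\beta|\le X^{-2}$. It
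gives no control on their signs. W.~M.~Schmidt found in \cite{Sc76}
that $x_1$ and $x_2$ can be taken positive if the exponent $2$ is
lowered to the golden ratio
\[
 \gamma=\frac{1+\sqrt5}{2}=1+\frac1\gamma.
\]

\begin{theoremA}[Schmidt]
If the real numbers $1,\alpha,\beta$ are linearly independent over
$\bQ$ and if $\epsilon>0$, then the system
\[
 0<x_1,x_2\le X,\qquad
 |x_0+x_1\alpha+x_2\beta|\le\epsilon X^{-\gamma}
\]
is solvable in integers for an unbounded set of values of $X$.
\end{theoremA}

Schmidt expected the same to hold with every exponent below $2$
\cite{Sc83}. A counterexample was given by N.~Moshchevitin \cite{Mo},
and then D.~Roy \cite{Ro} proved that no exponent above $\gamma$ is
admissible. Roy's construction was extended to more variables by
J.~Champagne \cite{Ch}. Afterwards, Champagne and Roy \cite{CR} used
parametric geometry of numbers to find the optimal exponent, in any
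dimension, for integer points making a small angle with a given
subspace. This provides another proof that $\gamma$ is optimal. The
main theorem of \cite{Ro} says more than that, since its lower bound
applies to all integer points of large norm and degenerates only at
two directions.

The constructions in \cite{Ro} and \cite{CR} produce a sequence of
bases of the integer lattice, keep track of the angles between their
vectors, and obtain the linear form from a limit of hyperplanes. The
purpose of this note is to prove the whole of Roy's theorem without
any of these steps. The only outside result on Diophantine
approximation that we need is Dirichlet's theorem for one number:
for each irrational $\omega\in\bR$, there are reduced fractions $c/d$
with $d$ arbitrarily large and $|\omega-c/d|<d^{-2}$
\cite[Chapter~I]{Sc80}.

\section{Main result and notation}
\label{sec:main}

We write $\dZ{t}$ for the distance from a real number $t$ to a nearest
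integer. Thus $\dZ{s+t}\ge\dZ{s}-|t|$, and $\dZ{qt}\le q\dZ{t}$ for
each integer $q\ge1$. Our construction gives the following statement
about two real numbers.

\begin{theoremB}
Let $\varphi\colon(1,\infty)\to(0,\infty)$ be a function with
$\lim_{X\to\infty}\varphi(X)=\infty$. There are numbers
$\alpha,\beta\in(0,1)$ such that
\begin{itemize}
\item[(a)] $1,\alpha,\beta$ are linearly independent over $\bQ$;
\item[(b)] for each $X\ge1$, some integer $q$ with $1\le q\le X$
  satisfies
  \[
   \min\{\dZ{q\alpha},\dZ{q\beta}\}\le 2X^{-\gamma-1};
  \]
\item[(c)] for each large enough $X$ and all integers $x_1,x_2$ with
  $|x_1|,|x_2|\le X$, we have
  \[
   \dZ{x_1\alpha+x_2\beta}
   \ge\frac{\min\{|x_1|,|x_2|\}}{\varphi(X)X^{\gamma+1}}.
  \]
\end{itemize}
\end{theoremB}

To state Roy's theorem, equip $\bR^3$ with the usual scalar product
$\ux\cdot\uy$, cross product $\ux\wedge\uy$ and Euclidean norm
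$\|\ux\|$. For non-zero vectors, put
\[
 \dist(\ux,\uy)=\frac{\|\ux\wedge\uy\|}{\|\ux\|\,\|\uy\|}
 \et
 \dist(\ux,\{\uv,\uw\})=\min\{\dist(\ux,\uv),\dist(\ux,\uw)\}.
\]
The result below is \cite[Theorem C]{Ro}. In Section~\ref{sec:proof}
we obtain it from Theorem B by one change of basis in $\bZ^3$.

\begin{theoremC}[Roy]
Suppose given a strictly increasing unbounded function
$\psi\colon(1,\infty)\to(0,\infty)$, a point
$\ux_0\in\bZ^3\setminus\{0\}$ and a number $\delta>0$. One can find
linearly independent unit vectors $\uu,\uv,\uw\in\bR^3$ and constants
$C,C'>0$ such that, with $\uv^\perp=\uu\wedge\uv$ and
$\uw^\perp=\uu\wedge\uw$,
\begin{itemize}
\item[(i)] $\uu$ has $\bQ$-linearly independent coordinates;
\item[(ii)] $\uv$ and $\uw$ are orthogonal to $\uu$, and satisfy
  $\dist(\ux_0,\uv)\le\delta$ and $\dist(\ux_0,\uw)\le\delta$;
\item[(iii)] for every $X\ge1$, some non-zero $\ux\in\bZ^3$ satisfies
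  \[
   \|\ux\|\le X,\quad
   |\ux\cdot\uu|\le\frac{C}{X^{\gamma+1}},\quad
   \min\{|\ux\cdot\uv^\perp|,|\ux\cdot\uw^\perp|\}
     \le\frac{C}{X^{\gamma+1}};
  \]
\item[(iv)] every $\ux\in\bZ^3$ with $\|\ux\|\ge C'$ satisfies
  \[
   |\ux\cdot\uu|
   \ge\frac{\dist(\ux,\{\uv,\uw\})}{\psi(\|\ux\|)\|\ux\|^\gamma}.
  \]
\end{itemize}
\end{theoremC}

The optimality of Theorem A can be read directly from Theorem B.

\begin{maincorollary}
For $\psi$ as in Theorem C, there are real numbers $\alpha',\beta'$,
with $1,\alpha',\beta'$ linearly independent over $\bQ$, such that
\[
 \dZ{x_1\alpha'+x_2\beta'}\ge\frac{1}{\psi(X)X^\gamma}
\]
whenever $x_1,x_2$ are positive integers and $X=\max\{x_1,x_2\}$ is
large enough.
\end{maincorollary}

Indeed, choose $\varphi$ with $\varphi(3X)=3^{-\gamma-1}\psi(X)$ for
$X>1$, and set $\alpha'=\alpha+\beta$ and $\beta'=\alpha+2\beta$. Then
$x_1\alpha'+x_2\beta'=(x_1+x_2)\alpha+(x_1+2x_2)\beta$. Both
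coefficients lie between $X$ and $3X$, so the claim follows from (c)
with $3X$ in place of $X$.

Here is the plan of the proof of Theorem B. We take reduced fractions
$\theta_i=c_i/d_i$ and integers $Q_i$ with $Q_{i+1}=d_iQ_i$, and we
assign the terms of the series $\sum\theta_i/Q_i$ alternately to
$\alpha$ and to $\beta$. Multiplication by $Q_i$ turns the terms of
index less than $i$ into integers, while those of index greater than
$i$ remain negligible. Modulo $1$, the number
$Q_i(x_1\alpha+x_2\beta)$ is therefore very close to $x_1\theta_i$ or
to $x_2\theta_i$, and only one variable is left. It remains to choose
$\theta_i$ of size roughly $Q_i^{-\gamma}$, and otherwise badly
approximable.

Several ingredients come from \cite{Ro}: the good approximations
alternate between two directions, the successive scales grow so fast
that $\psi$ absorbs every factor coming from the preceding one, and the
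gap between two scales is bridged by a rational approximation to a
badly approximable number. In particular, Lemma~\ref{lemma:step} below
is a variant of \cite[Lemma 3.1]{Ro}. Approximating $\alpha$ and
$\beta$ in turn is a standard form of Khintchine's construction of
singular linear forms \cite{Kh}, and property (b) by itself is well
known (see \cite[\S1.2]{HKN}). Sharing the terms of a rapidly
convergent series among several numbers is also a familiar device, used
for instance by J.~Schleischitz \cite{Sch}. What we add is the
observation that Roy's lower bound can be achieved by such a series.
His two limit directions then correspond to the axes $x_1=0$ and
$x_2=0$, so that they no longer have to be constructed.

\section{The recursive step}
\label{sec:step}

Each term of our series is supplied by the following lemma.

\begin{lemma}
\label{lemma:step}
Let $N\ge2$ be an integer. There are reduced fractions $\theta=c/d$,
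with $d$ arbitrarily large, such that $N<1/\theta<2N$ and
\[
 \dZ{y\theta}\ge\frac{1}{32|y|}
 \quad\text{for each $y\in\bZ$ with}\quad
 \frac{1}{2\theta}<|y|<d.
\]
\end{lemma}

\begin{proof}
Recall that $\dZ{k\sqrt2}\ge1/(4k)$ for each integer $k\ge1$, because
the integer $p$ nearest to $k\sqrt2$ satisfies
$1\le|p^2-2k^2|\le4k\dZ{k\sqrt2}$.

Put $\omega=1/(N+\sqrt2)$. By Dirichlet's theorem, there are reduced
fractions $\theta=c/d$ with $|\theta-\omega|<d^{-2}$ and $d$
arbitrarily large. When $d$ is large enough, we have $N<1/\theta<2N$
and $\theta<2\omega$. Let $y$ be as in the statement, say $y>0$, and
let $k$ be an integer nearest to $y\theta$. Since $y\theta>1/2$, we
have $1\le k\le2y\theta\le4y\omega$. Since $0<y<d$, we have
$y|\theta-\omega|<1/d\le\dZ{y\theta}$. Hence
\[
 2\dZ{y\theta}\ge|y\omega-k|
 =\omega\,|y-kN-k\sqrt2|
 \ge\frac{\omega}{4k}\ge\frac{1}{16y}.
 \qedhere
\]
\end{proof}

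\section{The main construction}
\label{sec:construction}

Let $\varphi$ be as in Theorem B. Start with $Q_0=1$ and $Q_1=d_0=2$.
For $i=1,2,\dots$ in turn, apply Lemma~\ref{lemma:step} with
$N=\lceil Q_{i-1}Q_i^\gamma\rceil$ to get a fraction $\theta_i=c_i/d_i$
with $d_i>d_{i-1}$ so large that
\begin{equation}
\label{eq:phi}
 \varphi(X)\ge128\,Q_i^{\gamma+2}\quad\text{for all $X\ge d_i$},
\end{equation}
and put $Q_{i+1}=d_iQ_i$. By the choice of $N$, we have
\begin{equation}
\label{eq:theta}
 Q_{i-1}Q_i^\gamma\le1/\theta_i\le4Q_{i-1}Q_i^\gamma\qquad(i\ge1).
\end{equation}
Define
\[
 \alpha=\frac{\theta_1}{Q_1}+\frac{\theta_3}{Q_3}
   +\frac{\theta_5}{Q_5}+\cdots
 \et
 \beta=\frac{\theta_2}{Q_2}+\frac{\theta_4}{Q_4}
   +\frac{\theta_6}{Q_6}+\cdots.
\]
Using $\theta_j/Q_j=c_j/Q_{j+1}$ for $j<i$, and \eqref{eq:theta} for
$j>i$, we find for each $i\ge0$ that
\begin{equation}
\label{eq:split}
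 Q_i\frac{\theta_j}{Q_j}\in\bZ\quad(1\le j<i),
 \qquad
 Q_i\sum_{j>i}\frac{\theta_j}{Q_j}
 \le\frac{1}{Q_{i+1}^\gamma}\sum_{j>i}\frac{1}{Q_j}
 \le\frac{2}{Q_{i+1}^{\gamma+1}}.
\end{equation}
The case $i=0$ shows that both series converge and that
$\alpha,\beta\in(0,1)$.

\begin{lemma}
\label{lemma:reduction}
Let $i\ge1$ and let $x_1,x_2$ be integers with $|x_1|,|x_2|<d_i$. Put
$y=x_1$ if $i$ is odd, and $y=x_2$ if $i$ is even. Then
\[
 \dZ{x_1\alpha+x_2\beta}\ge\frac{\dZ{y\theta_i}}{2Q_i}.
\]
\end{lemma}

\begin{proof}
We may assume that $y\neq0$, and then $\dZ{y\theta_i}\ge1/d_i$. By
\eqref{eq:split}, the number $Q_i(x_1\alpha+x_2\beta)$ is congruent
modulo $1$ to $y\theta_i+\eta$ with
\[
 |\eta|\le\frac{2d_i}{Q_{i+1}^2}=\frac{2}{d_iQ_i^2}
 \le\frac{1}{2d_i}\le\frac{\dZ{y\theta_i}}{2}.
\]
Thus $Q_i\dZ{x_1\alpha+x_2\beta}\ge\dZ{y\theta_i+\eta}
\ge\dZ{y\theta_i}/2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
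(a) Given integers $x_1,x_2$, not both zero, apply
Lemma~\ref{lemma:reduction} with a large index $i$ whose parity makes
$y\neq0$. As $\dZ{y\theta_i}\ge1/d_i$, we get
$x_1\alpha+x_2\beta\notin\bZ$.

(b) Take $q=Q_i$, where $i\ge0$ is determined by $Q_i\le X<Q_{i+1}$.
At least one of the two series has no term of index $i$. By
\eqref{eq:split}, its sum $\xi\in\{\alpha,\beta\}$ satisfies
$\dZ{q\xi}\le2Q_{i+1}^{-\gamma-1}\le2X^{-\gamma-1}$.

(c) Let $X\ge d_1$ and $|x_1|,|x_2|\le X$. Choose $i\ge2$ with
$d_{i-1}\le X<d_i$, and define $y$ as in Lemma~\ref{lemma:reduction}.

\textbf{Case 1.} If $|y|\theta_i\le1/2$, then
$\dZ{y\theta_i}=|y|\theta_i$. Since
$Q_i=d_{i-1}Q_{i-1}\le XQ_{i-1}$, Lemma~\ref{lemma:reduction} and
\eqref{eq:theta} give
\[
 \dZ{x_1\alpha+x_2\beta}
 \ge\frac{|y|}{8Q_{i-1}Q_i^{\gamma+1}}
 \ge\frac{|y|}{8Q_{i-1}^{\gamma+2}X^{\gamma+1}}.
\]

\textbf{Case 2.} If $|y|\theta_i>1/2$, then
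$Q_i^\gamma\le1/\theta_i<2X$ by \eqref{eq:theta}, so that
$Q_i\le2X^{1/\gamma}=2X^{\gamma-1}$. Lemmas \ref{lemma:step} and
\ref{lemma:reduction} give
\[
 \dZ{x_1\alpha+x_2\beta}
 \ge\frac{1}{64Q_i|y|}
 \ge\frac{1}{128X^\gamma}
 \ge\frac{|y|}{128X^{\gamma+1}}.
\]

In both cases (c) follows, because $|y|\ge\min\{|x_1|,|x_2|\}$ and
because $\varphi(X)\ge128\,Q_{i-1}^{\gamma+2}$ by \eqref{eq:phi}.
\end{proof}

\section{Proof of Theorem C}
\label{sec:proof}

Let $\alpha$ and $\beta$ be given by Theorem B for the function
$\varphi(X)=\psi(\sqrt X)^{1/2}$. Dividing $\ux_0$ by the greatest
common divisor of its coordinates does not affect the statement, so we
may suppose that $\bZ^3$ has a basis of the form $(\ub_0,\ue,\ux_0)$.
For a positive integer $m$, put
\[
 \ub_1=\ue+m\ux_0,\quad \ub_2=\ue+(m+1)\ux_0,\quad
 \uv'=\ub_1-\alpha\ub_0,\quad \uw'=\ub_2-\beta\ub_0.
\]
Then $(\ub_0,\ub_1,\ub_2)$ is also a basis of $\bZ^3$. Both $\uv'/m$
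and $\uw'/m$ tend to $\ux_0$ as $m\to\infty$, and we fix $m$ so that
$\dist(\ux_0,\uv')\le\delta$ and $\dist(\ux_0,\uw')\le\delta$. Define
$\uu'\in\bR^3$ by
\[
 \ub_0\cdot\uu'=1,\quad \ub_1\cdot\uu'=\alpha,\quad
 \ub_2\cdot\uu'=\beta,
\]
and let $\uu,\uv,\uw$ be the vectors $\uu',\uv',\uw'$ divided by their
norms. As $\uv$ and $\uw$ are linearly independent and orthogonal to
$\uu$, the three vectors are linearly independent and (ii) holds.

For a point $\ux=n_0\ub_0+n_1\ub_1+n_2\ub_2$ of $\bZ^3$, we have
\begin{equation}
\label{eq:coord}
 \ux\cdot\uu'=n_0+n_1\alpha+n_2\beta
 \et
 \ux=(\ux\cdot\uu')\ub_0+n_1\uv'+n_2\uw',
\end{equation}
as well as $\kappa^{-1}\|\ux\|\le\max_j|n_j|\le\kappa\|\ux\|$ for a
constant $\kappa>1$ independent of $\ux$. By (a), the first formula
shows that $\ux\cdot\uu\neq0$ when $\ux\neq0$. This is (i).

We prove (iii) with $C=2\|\ub_0\|\kappa^{\gamma+1}$. If
$1\le X<\kappa$, then $CX^{-\gamma-1}\ge1$ and $\ux=(1,0,0)$ is a
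solution. If $X\ge\kappa$, property (b) provides integers $p,q$ with
$1\le q\le X/\kappa$ and $0\le p\le q$ such that, say,
$|q\alpha-p|\le2(X/\kappa)^{-\gamma-1}$. The non-zero integer point
\[
 \ux=q\ub_1-p\ub_0=(q\alpha-p)\ub_0+q\uv'
\]
has norm at most $\kappa q\le X$. Since $\uu$ and $\uv^\perp$ are unit
vectors orthogonal to $\uv'$, both $|\ux\cdot\uu|$ and
$|\ux\cdot\uv^\perp|$ are at most
$|q\alpha-p|\,\|\ub_0\|\le CX^{-\gamma-1}$. If (b) provides an
approximation to $\beta$ instead, the same argument applies with
$\ub_2$, $\uw'$ and $\uw^\perp$.

It remains to prove (iv). Let $\ux\in\bZ^3$ have large norm, and put
$X=\kappa\|\ux\|$. Then $\sqrt X\le\|\ux\|$, so that
$\varphi(X)\le\psi(\|\ux\|)^{1/2}$. Since
$\dZ{n_1\alpha+n_2\beta}\le|\ux\cdot\uu'|$, property (c) gives
\[
 \min\{|n_1|,|n_2|\}
 \ll\psi(\|\ux\|)^{1/2}\|\ux\|^{\gamma+1}|\ux\cdot\uu|,
\]
where, here and below, the implied constants do not depend on $\ux$.
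The second formula in \eqref{eq:coord} yields
$\|\ux\wedge\uv\|\ll|\ux\cdot\uu|+|n_2|$ and
$\|\ux\wedge\uw\|\ll|\ux\cdot\uu|+|n_1|$. Therefore
\[
 \dist(\ux,\{\uv,\uw\})
 \ll\frac{|\ux\cdot\uu|+\min\{|n_1|,|n_2|\}}{\|\ux\|}
 \ll\psi(\|\ux\|)^{1/2}\|\ux\|^{\gamma}|\ux\cdot\uu|.
\]
Once $\|\ux\|$ is at least some constant $C'$, the resulting implied
constant is at most $\psi(\|\ux\|)^{1/2}$, and we obtain (iv). \qed

\end{document}
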